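\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\let\mod=\undefined
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pos}{pos}
\newcommand{\stmod}{\underline{\mod}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Selfinjective algebras of tilted type]{Selfinjective algebras of tilted type and components with finitely many orbits}
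\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a representation-infinite selfinjective algebra over an algebraically closed field is of tilted type as soon as one component of its stable Auslander-Reiten quiver has finitely many orbits. Over such fields, this removes all conditions on homomorphisms from the criteria of Skowro\'nski and Yamagata.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $K$ be an algebraically closed field. Algebras are basic, connected and finite dimensional over $K$, and $\mod A$ is the category of finite dimensional right modules over an algebra $A$. We write $D=\Hom_K(-,K)$, and $\tau$ for the Auslander-Reiten translation. If $A$ is selfinjective, deleting the projective vertices from the Auslander-Reiten quiver $\Gamma_A$ gives the stable Auslander-Reiten quiver $\Gamma^s_A$. Two selfinjective algebras $A$ and $A'$ are socle equivalent if $A/\soc A\cong A'/\soc A'$.

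View an algebra $B$ as a category with finitely many objects. Its repetitive category $\widehat B$ has the objects $(x,j)$, with $x$ in $B$ and $j\in\bZ$. The morphism spaces are
\[\widehat B((x,j),(y,j))=B(x,y),\qquad \widehat B((x,j),(y,j+1))=DB(y,x),\]
and zero otherwise. A group $G$ of $K$-linear automorphisms of $\widehat B$ is admissible if it acts freely on the objects with finitely many orbits. The orbit algebra $\widehat B/G$ is then selfinjective. It is said to be of tilted type $\Delta$ if $B$ is the endomorphism algebra of a tilting module over the path algebra of a finite acyclic quiver $\Delta$.

We show that these algebras can be recognized from the shape of a single component.

\begin{theorem}\label{main}
A representation-infinite selfinjective algebra $A$ is of tilted type if and only if $\Gamma^s_A$ has a component with finitely many $\tau$-orbits. Such a component has the form $\bZ\Delta$ for a Euclidean or wild quiver $\Delta$, and then $A\cong\widehat B/G$ for a tilted algebra $B$ of type $\Delta$ and an admissible infinite cyclic group $G$.
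\end{theorem}

The theorem is the representation-infinite counterpart of the classification due to C.~Riedtmann and J.~Waschb\"usch, by which every nonsimple representation-finite selfinjective algebra is socle equivalent to one of Dynkin tilted type (see \cite{S2}). The algebras of Euclidean and wild tilted type were studied in \cite{ANS}, \cite{S1} and \cite{EKS}, where their stable components $\bZ\Delta$ were found.

The problem of whether, conversely, such a component forces an algebra to be of tilted type has been treated under additional hypotheses. K.~Erdmann and A.~Skowro\'nski dealt with Euclidean components of special biserial algebras \cite{ES}. A.~Skowro\'nski and K.~Yamagata dealt with generalized standard components \cite{SY1}, \cite{SY2}, and later with finite slices whose direct sum $M$ satisfies rigidity conditions \cite{SY4} or has a hereditary endomorphism algebra \cite{SY5}. In finite type, M.~B\l aszkiewicz and A.~Skowro\'nski \cite{BlS} assumed that $M$ is not the middle of a short chain, that is, of a pair of nonzero maps $X\to M\to\tau X$ with $X$ indecomposable. This line of work is surveyed in \cite{SY6}.

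The closest result known to us is that of \cite{SY5}. It holds over arbitrary fields, which we do not consider. On the other hand, it only reaches the groups generated by the product of the Nakayama automorphism of $\widehat B$ and a positive automorphism. Its hypothesis fails already for the group algebra of the Klein four group in characteristic $2$. Theorem~\ref{main} assumes nothing about homomorphisms, and it characterizes the whole class.

\begin{corollary}
A nonsimple selfinjective algebra is socle equivalent to one of tilted type if and only if its stable Auslander-Reiten quiver has a component with finitely many $\tau$-orbits. Among representation-infinite selfinjective algebras, those of tilted type are closed under socle equivalence and under stable equivalence.
\end{corollary}

Indeed, $\Gamma_{A/\soc A}$ differs from $\Gamma^s_A$ only in that $\tau$ is undefined at finitely many vertices, and stable equivalences between representation-infinite selfinjective algebras preserve $\Gamma^s_A$ \cite[X.1]{ARS}. For a large subclass, invariance under stable equivalence was proved in \cite{SY3}.

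It matters here that $G$ may consist of arbitrary $K$-linear automorphisms. With this definition, the socle deformations listed as nonstandard in \cite{BoS} are orbit algebras too. For example, $K\langle x,y\rangle/(x^2-xy,\,xy+yx,\,y^2)$ is graded by path length, and the associated covering is the repetitive category of the Kronecker algebra.

Our approach has parallels in the paper \cite{JMS} of A.~Jaworska, P.~Malicki and A.~Skowro\'nski, who proved that an algebra is tilted if it has a sincere module which is not the middle of a short chain. They eliminate the unwanted cases by two devices. One is the periodicity of tubes. The other confronts monomorphisms along an Auslander-Reiten component with the behaviour of high translates of regular modules over a wild hereditary algebra. We use two similar devices, in Step~2 of the proof, to show that the derived category of the path algebra of $\Delta$ covers $\stmod A$. The slice module $M$ may be the middle of short chains in $\mod A$, but its lift to the covering is not, and the support of this lift is the tilted algebra $B$.

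General references for the facts used without proof are \cite{ARS}, \cite{DR} and \cite{H}.

\section{Preliminaries}

We fix notation and prove three lemmas, which will allow us to recover a selfinjective algebra from its simple modules in the stable category.

We write $\hom(X,Y)=\dim_K\Hom(X,Y)$. Our triangulated categories have a Serre functor $\bS=\tau[1]$, and we put $\nu=\bS[1]=\tau[2]$. In $\stmod A$, for $A$ selfinjective, we have $[1]=\Omega^{-1}$, the Auslander-Reiten quiver is $\Gamma_A^s$, and $\nu$ is induced by the Nakayama functor. In particular, $\nu$ preserves lengths and permutes the simple modules. Minimal left and right almost split morphisms are called source maps and sink maps. The following theorem is due to Y.~Zhang \cite{Z}.

\begin{theorem}\label{zhang}
Let $A$ be a selfinjective algebra. A component of $\Gamma_A^s$ without $\tau$-periodic vertices is isomorphic to $\bZ\Delta$ for an acyclic quiver $\Delta$.
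\end{theorem}

Let $H$ be the path algebra of a finite connected acyclic quiver which is not Dynkin, and let $\cD=K^b(\proj H)\simeq D^b(\mod H)$. Each indecomposable object $X$ lies in $(\mod H)[i]$ for a unique integer $i=\pos X$, and $\nu$ increases $\pos$ by $1$ or $2$. Let $\cZ\cong\bZ\Delta$ be the Auslander-Reiten component of $\cD$ containing the indecomposable projective modules. The objects of the components $\cZ[i]$ are called transjective. All other indecomposable objects are shifts of regular modules. We need the following facts.
\begin{itemize}
\item[(H1)] If $p\in\cZ$, $X$ is indecomposable and $\Hom(p,X)\neq0$, then $X$ lies in $\cZ$, or is a regular module, or lies in $\cZ[1]$. In the first case there is a path, possibly trivial, from $p$ to $X$ in $\cZ$. The paths between two given vertices of $\cZ$ have bounded length.
\item[(H2)] The sum of the objects on a section of $\cZ[i]$ is a tilting complex. Its endomorphism algebra is a path algebra, and any bases of the spaces of irreducible maps may serve as arrows.
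\item[(H3)] Let $\Delta$ be Euclidean. Then regular modules are $\tau$-periodic, and for a nonzero preprojective module $X$ the sequence $\dim(\tau^{-k}X)/k$ has a positive limit. There is $h\geq1$ such that every nonnegative additive function on $\bZ\Delta$ is $\tau^h$-invariant. The $\tau$-invariant additive functions form a space of dimension one.
\item[(H4)] If $\Delta$ is wild and $X\ne0$ is regular, then $\dim\tau^kX\to\infty$ as $k\to\infty$.
\end{itemize}
Here (H3) follows from the formula $\Phi^hv=v+\partial(v)\delta$, where $\Phi$ is the Coxeter transformation, $\delta$ is the null root and $\partial$ is a multiple of the defect \cite{DR}. For (H4) see \cite{PT}.

Let now $X$ be a finite family of objects of a differential graded (dg) category, and let $E$ be the cohomology of the full subcategory on $X$. We assume that $E$ is finite dimensional in each degree. By Kadeishvili's theorem, $E$ carries a minimal $A_\infty$-structure $(m_r)_{r\ge2}$ over $K^X$ which models this subcategory. The maps $m_r\colon(E^1)^{\otimes r}\to E^2$ dualize to a map from $DE^2$ to the completed tensor algebra of $DE^1$ over $K^X$. Let $\Lambda(X)$ be the quotient of this tensor algebra by the closed ideal generated by the image. We regard $\Lambda(X)$ as a category with objects $X$, and the isomorphisms involving it will respect the objects.

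We use the following theorem (see \cite{K2}, \cite{Se}): \emph{if $X$ consists of the projective resolutions of the simple modules over an algebra $R$, then $\Lambda(X)\cong R$.}

For a category $R$, modules are contravariant functors, and $R_X$ is the full subcategory on a set $X$ of objects. The $j$-th layer of $\widehat B$ consists of the objects $(x,j)$. An interval is a finite union of consecutive layers.

\begin{lemma}\label{koszul}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item If a dg functor $\Psi$ induces bijections on $H^i$, for all $i\geq1$, between the objects of $X$, then $\Lambda(X)\cong\Lambda(\Psi X)$.
\item Let $R$ be a nonsimple selfinjective algebra and $X$ the set of all its objects, or let $R=\widehat B$ and $X$ be an interval. Identify $x\in X$ with a minimal complete resolution of the simple module at $x$, in the dg category of acyclic complexes of finitely generated projective $R$-modules. Then $\Lambda(X)\cong R_X$.
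\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor induces an $A_\infty$-morphism $(f_r)$ of minimal models with $f_1=H^*\Psi$. Since $m_r$ and $f_r$ have degrees $2-r$ and $1-r$, they restrict to the parts $E^{\geq1}$. There $f_1$ is bijective, so these nonunital $A_\infty$-algebras have isomorphic bar constructions. The algebra $\Lambda(X)$ is the dual of the zeroth cohomology of the bar construction of $E^{\geq1}$.

(ii) A complete resolution $x$ has a subcomplex $x^{>0}$, whose quotient $x^{\leq0}$ is the minimal projective resolution of the simple module. Consider the dg subcategory formed by the graded maps $x\to y$ which carry $x^{>0}$ into $y^{>0}$. It contains all maps of nonnegative degree, so its inclusion is bijective on $H^i$ for $i\geq1$. It also maps onto the dg category of the complexes $x^{\leq0}$, with kernels $\Hom^\bullet(x,y^{>0})$. These kernels are acyclic, because $x$ is acyclic and $y^{>0}$ is a bounded below complex of injective modules. By (i), we may therefore compute $\Lambda(X)$ from the projective resolutions. This settles the first case.

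In the second case, the projective modules in these resolutions belong to objects of $X$ or of lower layers. Restriction to $R_X$ is exact, keeps the former projective and annihilates the latter. So it yields the minimal projective resolutions over $R_X$, and it is bijective on the extension groups between the simple modules in $X$. We apply (i) once more.
\end{proof}

In particular, $\Lambda(X)$ is unchanged by quasi-equivalences of dg categories, and by replacing objects with homotopy equivalent ones. For objects of $\cD$ we compute it in the dg category $C^b(\proj H)$.

A finite set $W$ of objects of $\cD$ is a simple-minded collection if it generates $\cD$ and, for $x,y\in W$, we have $\hom(x,y)=\delta_{xy}$ and $\Hom(x,y[i])=0$ for $i<0$. By \cite{KY}, there is then a silting object $P=\bigoplus_{x\in W}P_x$ with $\hom(P_x,y[i])=\delta_{xy}\delta_{i0}$. Silting means that $P$ generates $\cD$ and $\Hom(P,P[i])=0$ for $i>0$.

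The next lemma resembles the criterion of \cite{JMS}. In it, $\Hom(P,H)$ is the sincere $B$-module which is not the middle of a short chain. We argue directly, since we also need the derived equivalence.

\begin{lemma}\label{tilted}
Let $W$ be a simple-minded collection in $\cD$ such that $H$ is an iterated extension of objects of $W$. Then $B=\End(P)$ is the endomorphism algebra of a tilting $H$-module. If the object $(x,j)$ of $\widehat B$ is identified with $\nu^jx\in\cD$, then $\Lambda(X)\cong\widehat B_X$ for every interval $X$.
\end{lemma}

\begin{proof}
The hypothesis gives $\Hom(P,H[i])=0$ for $i\neq0$. By Serre duality, $\bS P$ is an $H$-module. Being silting, it is a tilting module, and $B\cong\End_H(\bS P)$.

As $B$ has finite global dimension, the embedding of $\mod B$ at layer $0$ extends to a triangle equivalence $D^b(\mod B)\simeq\stmod\widehat B$ \cite[Chapter II]{H}. Thus $B$ is a tilting object of $\stmod\widehat B$ and $P$ is a tilting object of $\cD$, with the same endomorphism algebra. By \cite{K1}, the dg category of acyclic complexes of finitely generated projective $\widehat B$-modules is linked to $C^b(\proj H)$ by quasi-equivalences under which $B(-,x)$ corresponds to $P_x$.

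The simple module at $(x,0)$ corresponds to $x$, because $x$ is determined by the numbers $\hom(P_y,x[i])$. Equivalences commute with $\nu$, so the simple module at $(x,j)$ corresponds to $\nu^jx$. Now Lemma~\ref{koszul} applies.
\end{proof}

\begin{lemma}\label{rep}
Let $R$ be a $K$-category with the same objects as $\widehat B$. Assume that for every interval $X$ there is an isomorphism $R_X\cong\widehat B_X$ fixing the objects. Then $R\cong\widehat B$.
\end{lemma}

\begin{proof}
Put $\nu(x,j)=(x,j+1)$. For each object $a$, the modules $R(-,\nu a)$ and $DR(a,-)$ are supported on the same two layers. They are isomorphic, since this is so over $\widehat B$. Choose such isomorphisms. By Yoneda's lemma they extend $\nu$ to an automorphism of $R$ for which $R(b,\nu a)\cong DR(a,b)$ is natural in $a$ and $b$. Identify layer $0$ with $B$, and layer $j$ with layer $0$ by means of $\nu^j$. Then the morphisms from layer $j$ to layer $j+1$ form the bimodule $DB$, and there are no other nonzero morphisms between different layers.
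\end{proof}

\section{Proof of Theorem \ref{main}}

If $A$ is representation-infinite and of tilted type $\Delta$, then $\Delta$ is Euclidean or wild, and $\Gamma_A^s$ has a component $\bZ\Delta$ by \cite{ANS}, \cite{S1} and \cite{EKS}.

For the converse, let $A$ be representation-infinite and selfinjective, and let $\cC$ be a component of $\Gamma^s_A$ with finitely many $\tau$-orbits. By Auslander's theorem \cite[VI.1]{ARS}, the lengths of the modules in $\cC$ are unbounded. A bound on the lengths in one $\tau$-orbit gives a bound in the neighbouring orbits. Hence
\begin{equation}\label{unbounded}
\text{the lengths are unbounded on every $\tau$-orbit of $\cC$.}
\end{equation}
By Theorem~\ref{zhang}, $\cC\cong\bZ\Delta$ with $\Delta$ finite, connected and acyclic. The length is a positive function on $\cC$ which is additive on all but finitely many meshes. This excludes Dynkin quivers, for which the powers of the Coxeter transformation sum to zero over a period.

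Let $H$ be the path algebra whose indecomposable projective modules $e_xH$ form the section $\Delta$ of $\cZ\cong\bZ\Delta$. Denote the resulting isomorphism $\cZ\to\cC$ by $p\mapsto\bar p$. Put $M_x=\overline{e_xH}$, $M=\bigoplus_xM_x$ and $\cC^*=\bigcup_{i\in\bZ}\cC[i]$. We identify $\cT=\stmod A$ with the homotopy category of acyclic complexes of finitely generated projective $A$-modules.

\medskip
\textbf{Step 1. A functor from $\cD$ to $\cT$.}
We begin as in Riedtmann's construction of covering functors \cite{R}. Assign to the arrows $x\to y$ of $\Delta$ chain maps $M_x\to M_y$ which give a basis of the space of irreducible maps. Since $H$ is a path algebra, this makes $M$ a complex of $H$-$A$-bimodules. We obtain a triangle functor
\[F=-\otimes_HM\colon\cD\longrightarrow\cT.\]

We claim that $Fp\cong\bar p$ for $p\in\cZ$, and that $F$ preserves the Auslander-Reiten triangles of $\cZ$. Call a section $\Sigma$ of $\cZ$ good if $Fp\cong\bar p$ on $\Sigma$ and $F$ induces bijections on the spaces of irreducible maps between objects of $\Sigma$. The initial section is good. Let $p$ be a source of a good section. All immediate successors of $p$ lie on this section, so $F$ takes the source map of $p$ to a source map of $\bar p$. Hence $F$ preserves the Auslander-Reiten triangle starting at $p$, and replacing $p$ by $\tau^{-1}p$ gives a good section. The dual argument applies to sinks. Such reflections reach every mesh, and the claim follows. By shifting, $F$ induces isomorphisms $\cZ[i]\to\cC[i]$ for all $i$.

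For $Z\in\cT$ and an indecomposable $X\in\cD$ with source map $X\to E$, put
\[t_Z(X)=\operatorname{Coker}\big(\Hom(FE,Z)\to\Hom(FX,Z)\big).\]
For each $X$, up to isomorphism, choose maps $FX\to Z$ whose classes form a basis of $t_Z(X)$. We call the family $(\varepsilon_j\colon FX_j\to Z)_j$ of all these maps a \emph{basis} of $Z$. We claim that only finitely many $X_j$ have a given value of $\pos$, and that for all $Y\in\cD$ the map
\begin{equation}\label{basis}
\bigoplus_j\Hom(Y,X_j)\longrightarrow\Hom(FY,Z),\qquad(u_j)\mapsto\sum_j\varepsilon_jF(u_j),
\end{equation}
is bijective.

Consider the complex of $H$-modules $N=\Hom^\bullet_A(M,Z)$. By adjunction, $\Hom(FY,Z)$ is the space of maps $Y\to N$ in the unbounded derived category of $H$. The modules $H^iN=\Hom(M,Z[i])$ are finite dimensional, and $N\cong\bigoplus_i(H^iN)[-i]$ because $H$ is hereditary. Thus $t_Z(X)$ is the space of maps $X\to N$ modulo radical maps, and its dimension is the multiplicity of $X$ in $N$. The map $\bigoplus_jX_j\to N$ given by the $\varepsilon_j$ is therefore invertible modulo the radical on each cohomology module. So it is a quasi-isomorphism, which proves the claim.

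If $F$ preserves the source map of $X$, then $\dim t_Z(X)$ is the multiplicity of $FX$ in $Z$. This applies to all transjective $X$.

\medskip
\textbf{Step 2. For $Z\in\cC^*$, all the objects $X_j$ are transjective.}
Let $R(Z)$ be the direct sum of those $X_j$ which are regular modules. It is the regular part of the $H$-module $\Hom(M,Z)$. Since $\cC^*$ is closed under shifts, it suffices to show that $R(Z)=0$ for all $Z\in\cC^*$. There are two cases.

\smallskip
\textbf{(i)} Let $\Delta$ be Euclidean. We first show that, for every $Z\in\cT$,
\begin{equation}\label{bounded}
\dim\rad^\infty_\cT(\tau^kM,Z)\ \text{ is bounded for }k\geq0.
\end{equation}
Take $p\in\cZ$ and $f\in\rad^\infty_\cT(Fp,Z)$. Factoring repeatedly through source maps, we write $f$ as a sum of maps $f'F(v)$, where $v\colon p\to p'$ is a composite along a path of any prescribed length. If this length is large, (H1) gives $\Hom(p',X_j)=0$ for the finitely many $X_j$ in $\cZ$. So the components of $f$ at these $X_j$, in the sense of \eqref{basis}, vanish. The other $X_j$ which receive nonzero maps from $\cZ$ are finitely many regular modules and finitely many objects of $\cZ[1]$. For the former, $\hom(\tau^kH,X_j)$ is periodic in $k$. For the latter, it vanishes for large $k$. This proves \eqref{bounded}.

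By \eqref{basis} and (H3), the limit
\[\rho(Z)=\lim_{k\to\infty}\hom(\tau^kM,Z)/k\]
exists. It vanishes on indecomposable objects outside $\cC$, and on $\cC$ it is a positive $\tau$-invariant additive function. Let $Z'\xrightarrow{f}Z\xrightarrow{g}Z''\to Z'[1]$ be a triangle with $f\in\rad_\cT^\infty$. The long exact sequence and \eqref{bounded} give
\begin{equation}\label{rho}
\rho(Z''[i])=\rho(Z[i])+\rho(Z'[i+1])\qquad\text{for all }i.
\end{equation}
If also $g\in\rad_\cT^\infty$, they give $\rho(Z[i])=0$ for all $i$.

A map in either direction between a transjective object and a regular module factors through arbitrarily long paths of transjective objects. Hence $F$ sends it into $\rad^\infty_\cT$. Apply this to the maps $P_0\to X\to P_1[1]$ coming from a projective resolution of a regular module $X$. It follows that $FX$ has no direct summand in $\cC^*$.

Suppose now that $Z\in\cC^*$ and that some $X_j$ is a regular module. Choose a nonzero map $u\colon p\to X_j$ with $p$ indecomposable projective. By Serre duality it belongs to a chain
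\[\tau^{-1}X_j[-1]\xrightarrow{\ v\ }p\xrightarrow{\ u\ }X_j\qquad\text{with }uv\neq0.\]
The map $f=\varepsilon_jF(u)\colon Fp\to Z$ lies in $\rad^\infty_\cT$, and $fF(v)\neq0$ by \eqref{basis}. Put
\[Y=\bigoplus_{k=0}^{h-1}\tau^kF(\tau^{-1}X_j[-1]),\qquad d=\hom(Y,-).\]
Then $\Hom(Y,f)\neq0$. If $Z''$ is the cone of $f$, the long exact sequence gives
\[d(Z'')<d(Z)+d(Fp[1]).\]
On the other hand, $Y$ has no summand in $\cC^*$. So $d$ is additive on each $\cC[i]$, and it is $\tau$-invariant there by (H3) and the choice of $Y$. By (H3) again, $d$ is proportional to $\rho(-[-i])$ on $\cC[i]$. Now \eqref{rho} shows that, for each component of $\cC^*$, the summands of $Z''$ in this component contribute to $d$ exactly as much as those of $Z\oplus Fp[1]$. Hence $d(Z'')\geq d(Z)+d(Fp[1])$, a contradiction.

\smallskip
\textbf{(ii)} Let $\Delta$ be wild. For $p\in\cZ$ and $Z\in\cC^*$, formula \eqref{basis} reads
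\[\hom(Fp,Z)=\hom(p,R(Z))+\sum_q\hom(p,q),\]
where $q$ runs through the transjective objects with $Fq\cong Z$. The left side and the last sum do not change when $\tau$ is applied to both $p$ and $Z$. Therefore
\begin{equation}\label{dimv}
\tau^lR(\tau^{-l}Z)\ \text{ and }\ R(Z)\ \text{ have the same dimension vector, for all }l\in\bZ.
\end{equation}

Fix $i$ and put $Z_k=\tau^{-k}M[i]$. There is $k_0$ such that, for $k\geq k_0$, every indecomposable summand $Z$ of $Z_k$ has the following two properties.

First, $\Hom(M,Z)$ has no preinjective summand. Indeed, such a summand is an object $q$ of $\cZ[1]$ with $Fq\cong Z$. There is at most one such object, it is translated by $\tau^{-1}$ together with $Z$, and for large $k$ it is not a module. Consequently, $R(Z)$ is the largest regular submodule of $\Hom(M,Z)$.

Second, $\tau^{-1}Z[-1]$ is not a summand of $M$. Consequently, the source map $Z\to E$ induces a monomorphism $\Hom(M,Z)\to\Hom(M,E)$.

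The indecomposable summands of $E$ are summands of $Z_k$ or of $Z_{k+1}$, so we obtain a monomorphism $R(Z)\to R(E)$. We compose these monomorphisms along the component. Since $\Delta$ is acyclic, $R(Z_{k_0})$ embeds in a direct sum of copies of $R(Z_{k_0+l})$, for every $l\geq0$.

Suppose that $b=\dim R(Z_{k_0})$ is positive, and let $I_l$ be the image of a nonzero map $R(Z_{k_0})\to R(Z_{k_0+l})$. Then $I_l$ is a nonzero regular module with $\dim I_l\leq b$. The functor $\tau=D\Ext^1_H(-,H)$ preserves monomorphisms, so $\dim\tau^lI_l\leq b$ by \eqref{dimv}. Infinitely many $I_l$ have the dimension vector of one regular module $I$, and for these $l$ we get $\dim\tau^lI=\dim\tau^lI_l\leq b$. This contradicts (H4). (The last argument is a uniform version of a lemma of O.~Kerner \cite{Ker}. It plays the role which the lemma of D.~Baer has in \cite{JMS}.) Hence $R(Z_{k_0})=0$, and by \eqref{dimv} we have $R(Z)=0$ for all $Z\in\cC[i]$.

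\medskip
\textbf{Step 3. For every arrow $p\to q$ of $\cZ$, the map $\Hom(p,q)\to\Hom(Fp,Fq)$ is bijective.}
By Step~2, a basis of $Fq$ consists of one isomorphism $Fq'\to Fq$ for each transjective $q'$ with $Fq'\cong Fq$. For $q'=q$ we take the identity. By \eqref{basis} and (H1), it is enough to show that $\Hom(p,r[1])=0$ whenever $r\in\cZ$ and $F(r[1])\cong Fq$.

Suppose not. Then $\bar r=\bar q[-1]$, so $[1]$, $\bS$ and $\nu$ act as automorphisms of $\cC$. By Serre duality $\Hom(r,\tau p)\neq0$, so there is a path from $r$ through $\tau p$ to $\tau q$. Passing to $\cC$ and shifting, we get a path from $\bar q$ to $\bS\bar q$. Hence there are paths from $\bar q$ to $\bS^{2a}\bar q=\tau^a\nu^a\bar q$ for all $a\geq1$. As $\cC$ has finitely many $\tau$-orbits, $\nu^a\bar q=\tau^c\bar q$ for some $a\geq1$ and $c\in\bZ$. Since $\nu$ preserves lengths, \eqref{unbounded} forces $c=0$. So there is a path from $\bar q$ to $\tau^a\bar q$, which is impossible in $\bZ\Delta$.

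\medskip
\textbf{Step 4. A covering transformation.}
We first show that $\cC[m]=\cC$ for some $m\geq1$. Otherwise, for every transjective $q$, the identity alone is a basis of $Fq$. By \eqref{basis} and the five lemma, $F$ is then fully faithful. Its essential image is the triangulated subcategory generated by $\cC^*$, which is stable under $\bS^{\pm1}$. So $F$ commutes with the Serre functors and preserves all Auslander-Reiten triangles. Thus $\dim t_Z(X)$ is always the multiplicity of $FX$ in $Z$. A simple quotient $S$ of the module $M$ satisfies $\Hom_\cT(M,S)\neq0$, so it has a nonempty basis, and $S\cong FX$ for an indecomposable $X$. But $S$ is $\nu$-periodic, whereas $\nu$ increases $\pos$. This is a contradiction.

Let $m\geq1$ be minimal with $\cC[m]=\cC$. Let $Q_x$ be the object of $\cZ[-m]$ with $FQ_x\cong M_x$, and choose homotopy equivalences $\eta_x\colon FQ_x\to M_x$. The $Q_x$ form a section isomorphic to $\Delta$. By Step~3, for each of the chosen maps $\alpha\colon M_x\to M_y$ there is a chain map $\alpha'\colon Q_x\to Q_y$ such that $\eta_yF(\alpha')$ is homotopic to $\alpha\eta_x$. The $\alpha'$ give bases of the spaces of irreducible maps. They make $Q=\bigoplus_xQ_x$ a complex of $H$-bimodules, and by (H2) it is a tilting complex with $H\cong\End_\cD(Q)$.

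Let $V\subset H$ be the span of the arrows. With tensor products over the span of the $e_x$, let $U$ be the cone of
\[H\otimes V\otimes Q\longrightarrow H\otimes Q,\qquad a\otimes\alpha\otimes z\mapsto a\alpha\otimes z-a\otimes\alpha'(z).\]
This is a bounded complex of bimodules which are projective on the right, and it is quasi-isomorphic to $Q$. Hence $\varphi=-\otimes_HU$ is an autoequivalence of $\cD$. The $\eta_x$, together with a choice of homotopies for the arrows, define a chain map of complexes of $H$-$A$-bimodules
\[\theta\colon U\otimes_HM\longrightarrow M,\]
which is a homotopy equivalence over $A$. It yields isomorphisms of triangle functors $\theta_d\colon F\varphi^d\to F$ for all $d\in\bZ$. For $d\geq0$ we take the iterates of $\theta$.

We have $\varphi(\cZ[i])=\cZ[i-m]$. The indecomposable regular modules are exactly the nontransjective indecomposable objects which receive a nonzero map from $\cZ$. So $\varphi$ lowers $\pos$ by $m$ on their shifts. Consequently, $\pos\varphi^dX\to\mp\infty$ as $d\to\pm\infty$ for every indecomposable $X$. In particular, $\varphi$ acts freely on the isomorphism classes of indecomposable objects. Moreover, all its orbits meet one fixed bounded range of values of $\pos$.

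\medskip
\textbf{Step 5. The functor $F$ is a covering.}
We claim that, for all $X,Y\in\cD$, the map
\begin{equation}\label{cover}
\bigoplus_{d\in\bZ}\Hom(Y,\varphi^dX)\longrightarrow\Hom(FY,FX),\qquad(u_d)\mapsto\sum_d\theta_dF(u_d),
\end{equation}
is bijective, and that $F$ is dense. In other words, $\cT$ is the orbit category $\cD/\varphi$ in the sense of \cite{K3}.

If $X$ is transjective, the transjective objects over $FX$ are precisely the $\varphi^dX$, by the minimality of $m$. By Step~2, the isomorphisms $\theta_d$ form a basis of $FX$. So \eqref{cover} is bijective for transjective $X$, and then for all $X$ by the five lemma.

Let $Z\in\cT$ be indecomposable. Composition with $\theta_d$ identifies $t_Z(X)$ with $t_Z(\varphi^dX)$. Hence $Z$ has a basis of the form $(\varepsilon_j\theta_d\colon F\varphi^dX_j\to Z)_{j,d}$, where $j$ runs through a finite set. Put $X=\bigoplus_jX_j$ and $\varepsilon=(\varepsilon_j)\colon FX\to Z$. By \eqref{basis} and \eqref{cover}, the map $\Hom(FY,\varepsilon)$ is bijective for all $Y$. So the cone $Z'$ of $\varepsilon$ satisfies $\Hom(F-,Z')=0$. By Serre duality $\Hom(Z',\cC^*)=0$, and hence $\Hom(Z',F-)=0$. Therefore $Z\cong FX\oplus Z'$.

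Thus each indecomposable object of $\cT$ either lies in the essential image of $F$, or is orthogonal to it on both sides. There are no extensions between simple modules of the two kinds, and the simple quotients of $M$ are of the first kind. As $A$ is connected, all simple modules are of the first kind. Every nonzero object of $\cT$ receives a nonzero map from a simple module, so the second kind does not occur. Hence $F$ is dense.

Let $X$ and $Y$ be indecomposable. By \eqref{cover}, the space $t_{FX}(Y)$ has dimension one if $Y$ lies in the $\varphi$-orbit of $X$, and is zero otherwise. Together with density, this shows that $F$ induces a bijection from the $\varphi$-orbits of indecomposable objects of $\cD$ to the indecomposable objects of $\cT$. It also shows that $F$ takes the source map of $Y$ to a left almost split map. The cone $F\tau^{-1}Y$ of this map is indecomposable, so $F\tau^{-1}Y\cong\tau^{-1}FY$. In particular, $F$ commutes with $\nu$ on objects.

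\medskip
\textbf{Step 6. The tilted algebra.}
Let $\cS$ be the set of isomorphism classes of indecomposable $x\in\cD$ such that $Fx$ is a simple module. It consists of finitely many $\varphi$-orbits, and $\nu\cS=\cS$. By \eqref{cover} and Serre duality, we have
\begin{equation}\label{orth}
\hom(x,y)=\delta_{x,y},\qquad\hom(x,y[-1])=\delta_{\nu x,y}\qquad\text{for }x,y\in\cS.
\end{equation}
We shall cut a simple-minded collection out of $\cS$. For negative cluster categories, a correspondence of this kind is established in \cite{CPP}.

Let $\cU$ be the set of indecomposable $X$ with $\pos X\geq1$. Since $H$ is hereditary, for indecomposable $X$ and $Y$ we have
\begin{equation}\label{closed}
Y\in\cU,\quad i\geq1,\quad\Hom(X,Y[i])\neq0\quad\Longrightarrow\quad X\in\cU.
\end{equation}
Let $\lambda(X)$ be the largest integer $j$ with $\nu^{1-j}X\in\cU$. Then $\lambda(\nu X)=\lambda(X)+1$, and $X\in\cU$ if and only if $\lambda(X)\geq1$. Applying powers of $\nu$ to \eqref{closed}, we get
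\begin{equation}\label{layers}
i\geq1,\quad\Hom(X,Y[i])\neq0\quad\Longrightarrow\quad\lambda(X)\geq\lambda(Y).
\end{equation}
Moreover,
\begin{equation}\label{window}
\Hom(H,X)=0\ \text{ if }\lambda(X)>0,\qquad\Hom(X,H)=0\ \text{ if }\lambda(X)<0.
\end{equation}
The first assertion is clear. For the second, if $\Hom(X,H)\neq0$, then $\bS X$ is a module, and so $\nu X\in\cU$.

Put $W=\{x\in\cS\mid\lambda(x)=0\}$. Then $\cS$ is the disjoint union of the sets $\nu^jW$. On $W$ the function $\pos$ takes only the values $-1$ and $0$. Hence $W$ is finite, and $\Hom(x,y[i])=0$ for $x,y\in W$ and $i\leq-2$. By \eqref{orth}, the same holds for $i=-1$. We now show that $H$ is an iterated extension of objects of $W$.

Write $X'*X''$ for the class of objects $X$ admitting a triangle $X'\to X\to X''\to X'[1]$. This operation is associative. Let $|X|$ be the length of the $A$-module without projective summands which represents $FX$. Then $|X|\leq|X'|+|X''|$ for $X\in X'*X''$.

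If $X\neq0$, then \eqref{cover} provides a nonzero map $u\colon X\to y$ with $y\in\cS$, and $Fu\neq0$. So $Fu$ is represented by an epimorphism onto a simple module. Its kernel has no projective summand, because projective modules are injective. Thus $X\in X'*y$ with $|X'|=|X|-1$. By induction,
\[H\in x_1*\dots*x_l\qquad\text{with }x_i\in\cS\text{ and }l=|H|.\]
If $\lambda(x_i)>\lambda(x_{i+1})$, then $\Hom(x_{i+1},x_i[1])=0$ by \eqref{layers}, and the two factors may be interchanged. So we may assume that $\lambda(x_1)\leq\dots\leq\lambda(x_l)$. If $\lambda(x_l)>0$, the map $H\to x_l$ vanishes by \eqref{window}. Then $H\oplus x_l[-1]$ lies in $x_1*\dots*x_{l-1}$, which contradicts $|H|=l$. Dually, $\lambda(x_1)<0$ is impossible. Hence all the $x_i$ lie in $W$.

In particular, $W$ generates $\cD$, so it is a simple-minded collection. Lemma~\ref{tilted} gives a tilted algebra $B$ of type $\Delta$ and an identification of $\cS$ with the set of objects of $\widehat B$, the layers being the sets $\nu^jW$, such that
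\begin{equation}\label{Bside}
\Lambda(X)\cong\widehat B_X\qquad\text{for every interval }X\subset\cS.
\end{equation}

\medskip
\textbf{Step 7. The isomorphism $A\cong\widehat B/G$.}
The set $\cV=\bigcup_{d\geq0}\varphi^{-d}\cU$ also has the property \eqref{closed}, and $\varphi^{-1}\cV\subset\cV$. By the end of Step~4, each $\varphi$-orbit in $\cS$ contains a unique $L$ such that $\varphi^dL\in\cV$ exactly for $d<0$. Let $L_1,\dots,L_s$ be these objects. Then $FL_1,\dots,FL_s$ are the simple $A$-modules, and
\begin{equation}\label{positive}
\Hom(L_a,\varphi^dL_b[i])=0\qquad\text{for }d<0\text{ and }i\geq1.
\end{equation}

Let $\Pi=\bigoplus_{d\geq0}U^{\otimes d}$ be the dg tensor algebra of $U$ over $H$. The map $\theta$ makes $M$ a dg $\Pi$-$A$-bimodule. Let $\mathcal E$ be the dg category of the $\Pi$-modules $L_a\otimes_H\Pi$. Its morphism complexes are
\[\mathcal E(a,b)=\bigoplus_{d\geq0}\Hom_H^\bullet(L_a,L_b\otimes_HU^{\otimes d}),\]
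and we call $d$ the weight. The dg functor $-\otimes_\Pi M$ sends $L_a\otimes_H\Pi$ to $FL_a$. On cohomology it induces the part $d\geq0$ of \eqref{cover}. By \eqref{positive}, it is bijective on $H^i$ for $i\geq1$. So Lemma~\ref{koszul} gives
\[A\cong\Lambda(\mathcal E).\]

Choose the minimal model of $\mathcal E$ so that all operations preserve the weight. Then the arrows of $\Lambda(\mathcal E)$ carry weights, and its defining relations are homogeneous. Since $\Lambda(\mathcal E)$ is finite dimensional, all sufficiently long paths vanish in it. Hence $A$ is a $\bZ$-graded algebra. Let $R$ be the associated covering. It has objects $(a,c)$, with $1\leq a\leq s$ and $c\in\bZ$, and it is defined by the lifted arrows and relations. The shift $c\mapsto c+1$ generates a group $G$ of automorphisms of $R$ which acts freely on the objects with $s$ orbits, and $R/G\cong A$. We identify $(a,c)$ with $\varphi^cL_a\in\cS$.

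In the same way, form the dg category $\widetilde{\mathcal E}$ whose morphisms from $(a,c)$ to $(b,c')$ are the elements of weight $c'-c$ in $\mathcal E(a,b)$. The chosen minimal model of $\mathcal E$ lifts to a minimal model of $\widetilde{\mathcal E}$, which restricts to every full subcategory. Hence, for a finite set $X\subset\cS$, the algebra $\Lambda(X)$ computed in $\widetilde{\mathcal E}$ is the quotient of $R$ by the ideal generated by the objects outside $X$.

This algebra may also be computed in $\cD$. Choose $c_0\geq0$ with $c+c_0\geq0$ for all $(a,c)\in X$. Tensoring morphisms with the identity of powers of $U$ defines a dg functor
\[\widetilde{\mathcal E}_X\longrightarrow C^b(\proj H),\qquad(a,c)\mapsto L_a\otimes_HU^{\otimes(c+c_0)}.\]
It is bijective on $H^i$ for $i\geq1$. For $c'\geq c$ this holds because $\varphi$ is an equivalence, and for $c'<c$ both sides vanish by \eqref{positive}. By Lemma~\ref{koszul}(i), the above quotient of $R$ is isomorphic to $\Lambda(\varphi^{c_0}X)\cong\Lambda(X)$, computed in $\cD$.

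Finally, let $X$ be an interval. The arrows of $R$ are dual to the spaces $\Hom(x,y[1])$ with $x,y\in\cS$. By \eqref{layers}, no path between objects of $X$ leaves $X$, so the quotient in question is the full subcategory $R_X$. Together with \eqref{Bside}, this gives isomorphisms $R_X\cong\widehat B_X$ fixing the objects. Lemma~\ref{rep} yields $R\cong\widehat B$. Therefore $A\cong\widehat B/G$, with $B$ tilted of type $\Delta$ and $G$ admissible and infinite cyclic. \qed

\begin{thebibliography}{99}

\bibitem{ANS} I. Assem, J. Nehring and A. Skowro\'nski, Domestic trivial extensions of simply connected algebras, Tsukuba J. Math. 13 (1989), 31--72.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge Stud. Adv. Math. 36, Cambridge Univ. Press, 1995.

\bibitem{BlS} M. B\l aszkiewicz and A. Skowro\'nski, On self-injective algebras of finite representation type, Colloq. Math. 127 (2012), 111--126.

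\bibitem{BoS} R. Bocian and A. Skowro\'nski, Socle deformations of selfinjective algebras of Euclidean type, Comm. Algebra 34 (2006), 4235--4257.

\bibitem{CPP} R. Coelho Sim\~oes, D. Pauksztello and D. Ploog, Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions, Compos. Math. 158 (2022), 211--243.

\bibitem{DR} V. Dlab and C. M. Ringel, Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 6 (1976), no. 173.

\bibitem{EKS} K. Erdmann, O. Kerner and A. Skowro\'nski, Self-injective algebras of wild tilted type, J. Pure Appl. Algebra 149 (2000), 127--176.

\bibitem{ES} K. Erdmann and A. Skowro\'nski, On Auslander-Reiten components of blocks and self-injective biserial algebras, Trans. Amer. Math. Soc. 330 (1992), 165--189.

\bibitem{H} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

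\bibitem{JMS} A. Jaworska, P. Malicki and A. Skowro\'nski, Tilted algebras and short chains of modules, Math. Z. 273 (2013), 19--27; arXiv:1112.2960.

\bibitem{K1} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{K2} B. Keller, $A$-infinity algebras in representation theory, in: Representations of Algebra, Vol. I, Beijing Normal Univ. Press, 2002, 74--86.

\bibitem{K3} B. Keller, On triangulated orbit categories, Doc. Math. 10 (2005), 551--581.

\bibitem{Ker} O. Kerner, Tilting wild algebras, J. London Math. Soc. 39 (1989), 29--47.

\bibitem{KY} S. Koenig and D. Yang, Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras, Doc. Math. 19 (2014), 403--438.

\bibitem{PT} J. A. de la Pe\~na and M. Takane, Spectral properties of Coxeter transformations and applications, Arch. Math. 55 (1990), 120--134.

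\bibitem{R} C. Riedtmann, Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck, Comment. Math. Helv. 55 (1980), 199--224.

\bibitem{Se} E. Segal, The $A_\infty$ deformation theory of a point and the derived categories of local Calabi-Yaus, J. Algebra 320 (2008), 3232--3268.

\bibitem{S1} A. Skowro\'nski, Selfinjective algebras of polynomial growth, Math. Ann. 285 (1989), 177--199.

\bibitem{S2} A. Skowro\'nski, Selfinjective algebras: finite and tame type, Contemp. Math. 406 (2006), 169--238.

\bibitem{SY1} A. Skowro\'nski and K. Yamagata, Socle deformations of self-injective algebras, Proc. London Math. Soc. 72 (1996), 545--566.

\bibitem{SY2} A. Skowro\'nski and K. Yamagata, Galois coverings of selfinjective algebras by repetitive algebras, Trans. Amer. Math. Soc. 351 (1999), 715--734.

\bibitem{SY3} A. Skowro\'nski and K. Yamagata, On invariability of self-injective algebras of tilted type under stable equivalences, Proc. Amer. Math. Soc. 132 (2004), 659--667.

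\bibitem{SY4} A. Skowro\'nski and K. Yamagata, On selfinjective algebras of tilted type, Colloq. Math. 141 (2015), 89--117.

\bibitem{SY5} A. Skowro\'nski and K. Yamagata, Self-injective algebras with hereditary stable slice, arXiv:1808.06806.

\bibitem{SY6} A. Skowro\'nski and K. Yamagata, Socle deformations of selfinjective orbit algebras of tilted type, arXiv:1905.03492.

\bibitem{Z} Y. Zhang, The structure of stable components, Canad. J. Math. 43 (1991), 652--672.

\end{thebibliography}
\end{document}
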